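# Which Vertex-Deletion Problems Have Polynomial Kernels for Treedepth Modulators?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph class $\mathcal H$, the $\mathcal H$-Deletion problem asks whether $k$ vertices can be removed from a given graph to obtain a member of $\mathcal H$. We study its kernelization on general graphs, parameterized by the size of a modulator to treedepth $\eta$. Polynomial kernels were known for hitting connected minors and cliques, and lower bounds for hitting certain other subgraphs. We determine where the boundary lies.

Let $\mathcal H$ be hereditary, closed under disjoint union, and definable in counting monadic second-order logic. Suppose that it is closed under subgraphs, excludes a biclique, or has finitely many forbidden induced subgraphs. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, we prove that $\mathcal H$-Deletion has a polynomial kernel for every $\eta$ if and only if $\mathcal H$ avoids two explicit patterns, called ladders and fans. In particular, polynomial kernels exist whenever $\mathcal H$ is nowhere dense, with no restriction on the input graph. No weaker subgraph-closed restriction on $\mathcal H$ has this property. The main technical step derives small blocking sets from the absence of ladders alone.

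## 1 Introduction

Which hard problems can be shrunk efficiently when their input is close to being simple? Kernelization makes this question precise. A *polynomial kernel* is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is polynomial in a chosen parameter. If the parameter is the solution size, a kernel says nothing about inputs with large solutions. This has led to the study of *structural* parameters, which count the vertices whose removal leaves a simple graph.

Treedepth is a natural measure of simplicity here, because a modulator to pathwidth two already rules out polynomial kernels for Vertex Cover (see [14]). Gajarský et al. [10] proved that, with a modulator to constant treedepth as the parameter, a large family of problems has small kernels on nowhere dense *inputs*. In 2013, Sikdar asked what remains true without that restriction (see [14]):

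> Which problems have polynomial kernels on general graphs when parameterized by a modulator to constant treedepth?

**Problem statement.** We study this question for vertex-deletion problems. Call a graph class *additive hereditary* if it contains $K_1$ and is closed under induced subgraphs and disjoint unions. Fix such a class $\mathcal H$ and a constant $\eta$.

> **$\mathcal H$-Deletion parameterized by a treedepth-$\eta$ modulator**
> **Input:** A graph $G$, an integer $k$, and a set $X\subseteq V(G)$ with $\mathrm{td}(G-X)\le\eta$.
> **Parameter:** $|X|$.
> **Question:** Is $G-Y\in\mathcal H$ for some set $Y$ of at most $k$ vertices?

Bougeret and Sau [6] gave a polynomial kernel for Vertex Cover. Jansen and Pieterse [14] extended it to every class defined by connected forbidden minors. For those classes, Bougeret, Brandwein, and Sau [3] lifted solution-size kernels to modulators to bounded elimination distance. Bougeret, Jansen, and Sau [5] showed that subgraphs behave differently. Hitting a fixed clique has a polynomial kernel, whereas hitting a non-clique without a stable cutset has none. For $\eta=1$, general sufficient conditions are due to Fomin, Jansen, and Pilipczuk [9] and to Jansen and de Kroon [13]. None of these works gives a criterion that separates the positive from the negative cases across such families of problems.

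**Our results.** Call an additive hereditary class *standard* if it is definable in counting monadic second-order logic (CMSO, with quantification over edge sets) and has one of the following types.

- **(M)** It is closed under subgraphs.
- **(B)** For some $t$, no member has $K_{t,t}$ as a subgraph.
- **(F)** It has finitely many minimal forbidden induced subgraphs.

This includes every class defined by finitely many connected forbidden minors, topological minors, immersions, subgraphs, or induced subgraphs.

Our criterion uses labeled graphs. For a graph $W$, a *$W$-labeled graph* $D$ assigns to each of its vertices a set of vertices of $W$, called its *labels*. The graph $W\oplus D$ arises from the disjoint union of $W$ and $D$ by joining each vertex of $D$ to its labels. We say that $W$ *absorbs* a set $\mathcal A$ of labeled graphs if $W\oplus D\in\mathcal H$ whenever $D$ is a disjoint union of any number of copies of members of $\mathcal A$.

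A **ladder** of depth $c$ and length $m$ consists of:

- a graph $W$ and a $W$-labeled graph $D$ with $\mathrm{td}(D)\le c$;
- a partition $V(D)=S\cup A\cup B$ with $|S|\le c$ and no edge between $A$ and $B$;
- chains $A_0\subseteq\dots\subseteq A_m\subseteq A$ and $B\supseteq B_0\supseteq\dots\supseteq B_m$.

These must satisfy two conditions.

- **(L1)** $W$ absorbs $\{D[S\cup A_i\cup B_i]:0\le i\le m\}$.
- **(L2)** $W\oplus D[S\cup A_i\cup B_{i-1}]\notin\mathcal H$ for $1\le i\le m$.

A **fan** of depth $c$ and length $m$ consists of a graph $W$, distinct vertices $x_1,\dots,x_m$ of $W$, and a $W$-labeled graph $D$ on at most $c$ vertices. We require that $W\oplus D\notin\mathcal H$ and that $W$ absorbs $\{D\setminus x_1,\dots,D\setminus x_m\}$. Here $D\setminus x$ is $D$ with the label $x$ erased.

The class $\mathcal H$ is **tame** if, for every $c$, its ladders and fans of depth $c$ have bounded length.

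**Theorem 1.** *Let $\mathcal H$ be a standard class.*

1. *If $\mathcal H$ is tame, then for every $\eta$, $\mathcal H$-Deletion parameterized by a treedepth-$\eta$ modulator has a polynomial kernel.*
2. *If $\mathcal H$ is not tame, then for some $\eta$ the problem has no polynomial compression, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Tameness makes no reference to optimal solutions, and it is often easy to check. Consider the $C_4$-free graphs. Let $W$ be an independent set $x_1,\dots,x_m$. Let $D$ be a star with center $s$ and leaves $a_i,b_i$, both labeled $x_i$. Then $S=\{s\}$, $A_i=\{a_1,\dots,a_i\}$ and $B_i=\{b_{i+1},\dots,b_m\}$ form a ladder, so hitting $4$-cycles is on the hard side.

On the positive side, the sparsity assumption of [10] can be moved from the input graph to the target class.

**Theorem 2.**

1. *Let $\mathcal H$ be additive hereditary, CMSO-definable, and nowhere dense. Then for every $\eta$, $\mathcal H$-Deletion parameterized by a treedepth-$\eta$ modulator has a polynomial kernel on general graphs.*
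2. *Every subgraph-closed class that is not nowhere dense has an additive, subgraph-closed, CMSO-definable subclass for which this fails for some $\eta$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Proper minor-closed classes are nowhere dense, so the kernelization theorem of [14] is a special case. Theorem 2 also covers excluded immersions and topological minors, and classes such as planar perfect graphs that are not closed under subgraphs. Theorem 1 applies to dense classes as well.

**Corollary 3.** *Polynomial kernels exist for every $\eta$ if $\mathcal H$ is the class of $H$-colorable graphs for a fixed $H$. They also exist if $\mathcal H$ is defined by finitely many connected forbidden induced subgraphs, one of which is a star. Given any finite list of connected forbidden subgraphs or induced subgraphs, it is decidable which case of Theorem 1 applies.*

Examples are Odd Cycle Transversal and deletion to cluster graphs, claw-free graphs, and line graphs.

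**Techniques.** As in [6, 10, 14], it suffices to reduce the number of components of $G-X$. From [14] we also take the idea that a fragment which survives in many components can be added once more without harm. The difficulty is to show that if no optimal solution of a component leaves a harmless remainder, then there is a small reason for this. Jansen and Pieterse prove such a statement through a detailed calculus of labeled minors. We need only the absence of ladders.

**Lemma 4 (Main lemma).** *Let $\mathcal H$ be an additive hereditary class whose ladders of depth $2\eta$ have bounded length. There is a constant $\beta$ with the following property. Let $\mathcal A$ be a maximal set absorbed by a graph $W$, and let $C$ be a connected $W$-labeled graph with $\mathrm{td}(C)\le\eta$. Suppose that $C-Y\notin\mathcal A$ for every optimal solution $Y$ of $C$. Then there is a set $R$ of at most $\beta$ vertices such that $C[R\setminus Y]\notin\mathcal A$ for every optimal solution $Y$ of $C$.*

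Ladders are a version of the order property of model theory [17]. To handle classes that are not closed under subgraphs, we mark components by linear algebra, adapting the approach that [13] uses for single vertices. Our lower bound follows the principle that large blocking sets give clause gadgets [11, 12]. Its new ingredient is a choice gadget that exists for every additive hereditary class other than the class of all graphs. Unlike the classical gadgets of Lewis and Yannakakis [15], it leaves nothing attached to the chosen vertices.

**Organization.** Section 2 contains preliminaries, and Section 3 outlines the proof of Lemma 4. Section 4 gives the kernelization. Statements marked (★) are proved in Appendix A. Appendix B proves Lemma 4, Appendix C proves the lower bound, and Appendix D derives Theorem 2 and Corollary 3.

## 2 Preliminaries

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A *solution* of $G$ is a set $Y$ with $G-Y\in\mathcal H$, and $\mathrm{opt}(G)$ is the least size of a solution. Both notions ignore labels. Since $\mathcal H$ is additive hereditary, $\mathrm{opt}$ is additive over components. For a labeled graph $D$, we write $D|Z$ for the result of erasing all labels outside $Z$.

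An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant. The *treedepth* $\mathrm{td}(G)$ is the least height of such a forest, counted in vertices. A graph of treedepth at most $c$ has no path on $2^c$ vertices, and each of its $n$-vertex subgraphs has at most $cn$ edges.

Two graphs $D,D'$ with labels in a set $Z$ are *equivalent* if $W\oplus D\in\mathcal H\iff W\oplus D'\in\mathcal H$ for every graph $W$ with $Z\subseteq V(W)$. We use definability only through the following facts.

**Proposition 5** ([1, 7]). *Let $\mathcal H$ be CMSO-definable.*

1. *The number of equivalence classes is bounded by a function $\theta(|Z|)$.*
2. *On graphs of bounded treewidth, a smallest solution that contains one given set and avoids another can be computed in polynomial time.*

**Lemma 6 (★).** *Every set absorbed by $W$ extends to a maximal one. A maximal absorbed set $\mathcal A$ is closed under induced subgraphs and disjoint unions, and in type (M) under erasing labels. For any $D_1,\dots,D_k\notin\mathcal A$, some induced supergraph $W'$ of $W$ absorbs $\mathcal A$ and satisfies $W'\oplus D_i\notin\mathcal H$ for all $i$.*

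When $\mathcal A$ is fixed, we call its members *good* and all other labeled graphs *bad*.

**Lemma 7 (★).** *In types (B) and (F), the fans of each depth have bounded length. If $\mathcal H$ is standard and tame, then for every $\beta$ there is a $q$ such that the following holds for every maximal absorbed set and every labeled graph $D$ on at most $\beta$ vertices.*

1. *In type (B), if $D$ is good, then it has fewer than $q$ vertex–label pairs.*
2. *In types (M) and (F), if $D$ is bad, then there is a set $Z$ of at most $q$ labels such that every relabeling $D'$ of $D$ with $D'|Z=D|Z$ is bad.*

## 3 Overview of the main lemma

The bound in Lemma 4 depends on neither the size of $C$ nor the number of labels. Some hypothesis on ladders is unavoidable, since Appendix C turns long ladders into arbitrarily long chains of dependent choices.

For the proof, we build a solution along an elimination tree of $C$. The *rank* of a partial solution is the least number of undecided vertices that must be inspected to see that every completion is bad. If the conclusion of the lemma fails, then the initial rank is large. We show by induction that an entire subtree can be decided with only a controlled loss of rank.

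The obstacle is that a vertex may have unboundedly many children, so these losses could add up. If they do, the rank passes through many scales, and at each scale we obtain a small certificate of failure. The decided children form a growing set. A pigeonhole argument finds common choices on the certificates, and these form a shrinking set. The two sets interact only through the ancestors of the children, so they form a ladder.

## 4 Kernelization for $\mathcal H$-Deletion

Throughout this section, $\mathcal H$ is standard and tame, and we fix one of its types.

**Lemma 8.** *For every $\eta$, there is a polynomial-time algorithm that takes $G$ and $X$ with $\mathrm{td}(G-X)\le\eta$ and returns an induced subgraph $G'$ containing $X$ and an integer $\Delta$. They satisfy $\mathrm{opt}(G)=\mathrm{opt}(G')+\Delta$, and $G'-X$ has at most $(|X|+2)^{O(1)}$ components.*

We first derive the kernel from this lemma.

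*Proof of Theorem 1(1).* We use induction on $\eta$. If $\eta=0$, then $V(G)=X$ and there is nothing to do. Otherwise, apply Lemma 8 and decrease $k$ by $\Delta$. For each remaining component, add the root of an optimal elimination tree to the modulator. The new modulator has size polynomial in $|X|$ and leaves treedepth at most $\eta-1$. Now apply the induction hypothesis. ∎

Let $\beta$ be given by Lemma 4. In type (F), increase it to at least the order of every minimal forbidden graph. Let $q\ge\beta$ be given by Lemma 7, with $q\ge\beta t$ in type (B). Let $\theta\ge\beta$ bound the number of equivalence classes for at most $q$ labels.

The next lemma says that almost all components left by a solution can be replicated freely.

**Lemma 9.** *There is a constant $a$ with the following property. Let $G_0\in\mathcal H$ and $X'\subseteq V(G_0)$. Suppose that $G_0-X'$ is the disjoint union of graphs $D_1,\dots,D_n$ of treedepth at most $\eta$, labeled by their neighborhoods in $X'$. Then there is a set $E\subseteq[n]$ of size at most $(|X'|+2)^a$ such that $W=G_0[X'\cup\bigcup_{i\in E}V(D_i)]$ absorbs $\{D_i:i\notin E\}$.*

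*Proof.* A *piece* of $D_i$ is a pair $(Z,D_i[R]|Z)$ with $|R|\le\beta$, $Z\subseteq X'$ and $|Z|\le q$. We take pieces up to label-preserving isomorphism. In type (B), we also require that $Z$ contain all labels on $R$. The number $P$ of possible pieces is polynomial in $|X'|$.

Start with $E=\emptyset$. In type (B), add to $E$ every $i$ for which some vertex of $D_i$ has at least $t$ labels. There are at most $t|X'|^t$ such indices, because $G_0$ has no $K_{t,t}$.

Next, while some piece occurs in at least one but fewer than $\theta P$ of the graphs $D_i$ with $i\notin E$, add those indices to $E$. This adds at most $\theta P^2$ indices. Afterwards we can reserve, for each piece that still occurs outside $E$, its own $\theta$ graphs $D_i$ that contain it.

*Type (F).* Suppose that attaching copies of the remaining $D_i$ to $W$ creates a minimal forbidden graph $F$. Put $Z=V(F)\cap X'$. Then $F$ meets at most $\beta$ copies, each in a piece with label set $Z$. Take these pieces from distinct reserved graphs instead. This gives an induced $F$ in $G_0$, a contradiction.

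*Types (M) and (B).* Attach $\theta$ copies of every remaining piece to $W$. The result is a subgraph of $G_0$, and an induced subgraph in type (B). Hence it is in $\mathcal H$.

For each piece, two of the graphs formed by $0,1,\dots,\theta$ copies are equivalent. Repeated substitution therefore raises the number of copies arbitrarily while preserving membership in $\mathcal H$. Doing this for each piece in turn shows that $W$ absorbs the remaining pieces. Extend them to a maximal absorbed set.

Let $i\notin E$. Every induced subgraph of $D_i$ on at most $\beta$ vertices is good. In type (B) it is itself a piece, and in type (M) this follows from Lemma 7. Each component of $D_i$ lies in $\mathcal H$, so its only optimal solution is empty. By Lemma 4, each component is good, and hence so is $D_i$. ∎

*Proof of Lemma 8.* Let $C$ be a component of $G-X$, and let $(u_1,\dots,u_p)$ be a tuple of $p\le\beta$ distinct vertices of $C$. The *profile* of the tuple is the pair $(H,\mathcal S)$ in which $H$ is the graph that it induces on $[p]$, and
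$$\mathcal S=\bigl\{\{i:u_i\notin Y\}:Y\text{ is an optimal solution of }C\bigr\}.$$
There are constantly many profiles. By Proposition 5, they can be computed in polynomial time.

Put $d=2^\beta\beta q$. We define an integer vector $\varphi(C)$ with one coordinate for each profile and each set $M\subseteq[p]\times X$ of size at most $d$. This coordinate counts the tuples in $C$ that have that profile and in which $u_i$ is adjacent to $x$ for all $(i,x)\in M$. The dimension of $\varphi(C)$ is polynomial in $|X|$.

**Marking procedure.** Repeat the following $\tau=|X|+(|X|+2)^a+1$ times. Among the vectors of the unmarked components, choose a basis of their span over $\mathbb Q$, and mark the corresponding components.

Let $G'$ consist of $X$ and the marked components. Let $\Delta$ be the sum of $\mathrm{opt}(C)$ over the unmarked components. The bounds on time and size are immediate. Since $\mathcal H$ is hereditary, $\mathrm{opt}(G)\ge\mathrm{opt}(G')+\Delta$.

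For the converse, let $Y'$ be an optimal solution of $G'$, and put $X'=X\setminus Y'$. Apply Lemma 9 to $G'-Y'$ and the graphs $C-Y'$, where $C$ ranges over the marked components. This gives $E$ and $W$. Extend the graphs outside $E$ to a maximal set absorbed by $W$.

Label every component of $G-X$ by its neighborhoods in $X'$. Call a component *blocked* if all of its optimal solutions leave a bad graph.

**Claim 10.** *Fewer than $\tau$ marked components are blocked.*

*Proof.* Deleting $X$ and solving each marked component optimally gives a solution of $G'$. Hence $Y'$ is non-optimal on at most $|X|$ marked components. On every other marked component outside $E$, it is optimal and leaves a good graph. ⌟

**Claim 11.** *There is a linear functional $\Pi$ such that $\Pi(\varphi(C))\ge0$ for every component $C$, with strict inequality exactly when $C$ is blocked.*

*Proof.* Encode a labeling of a graph $H$ with $V(H)\subseteq[\beta]$ by Boolean variables $z_{i,x}$ for $x\in X'$. We construct a polynomial $\pi_H$ of degree at most $\beta q$ that is zero on good labelings and positive on bad ones.

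In types (M) and (F), consider each set $Z\subseteq X'$ with $|Z|\le q$, and each labeling over $Z$ all of whose extensions to $X'$ are bad. Let $\pi_H$ be the sum of the indicator polynomials of these partial labelings. By Lemma 7, it has the required property.

In type (B), Möbius inversion gives a polynomial of degree less than $q$ that equals the indicator of badness on all inputs with fewer than $q$ ones. All other inputs are bad by Lemma 7. Add a sufficiently large multiple of the sum of all multilinear monomials of degree $q$.

For a tuple $u$ with profile $(H,\mathcal S)$, evaluate $\prod_{S\in\mathcal S}\pi_{H[S]}$ on the labels of $u$. The value is nonnegative. It is positive exactly when every optimal solution leaves a bad graph on $u$. By Lemma 4, and because induced subgraphs of good graphs are good, the sum over all tuples is positive exactly when $C$ is blocked.

Each product agrees on Boolean inputs with a multilinear polynomial of degree at most $d$ that depends only on the profile. Hence the sum is a fixed linear function of $\varphi(C)$. ⌟

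Suppose that an unmarked component $C$ is blocked. Then $\varphi(C)$ lies in the span of each of the $\tau$ bases, and $\Pi(\varphi(C))>0$. So each basis contains a vector on which $\Pi$ is nonzero. This gives $\tau$ blocked marked components, contradicting Claim 10.

Thus every unmarked component has an optimal solution that leaves a good graph. Add these solutions to $Y'$. What remains of $G$ is $W$ with good graphs attached, and so it is in $\mathcal H$. Therefore $\mathrm{opt}(G)\le\mathrm{opt}(G')+\Delta$. ∎

## 5 Conclusion

For standard classes, ladders and fans are the only obstacles to polynomial kernels under treedepth modulators. This answers Sikdar's question for the corresponding deletion problems. Treedepth cannot be replaced by pathwidth for any of the nontrivial ones (Proposition 19).

The result has limits. The degree of our kernels comes from a compactness argument, and we give no explicit bound on it. For additive hereditary classes that are not standard, we prove only that long ladders imply hardness. Finally, our theorem classifies the problems for a fixed kind of modulator. It does not classify the minor-closed modulator classes for a fixed problem. That question is settled for Vertex Cover [4] and many other minor-hitting problems [3], but remains open in general [11].

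## A Omitted proofs from Section 2

*Proof of Lemma 6.* Enumerate all labeled graphs, and add each one whose addition preserves absorption. The resulting set is maximal. Closing an absorbed set under the listed operations preserves absorption, so a maximal set is closed under them.

For the last statement, replace $W$ by $W\oplus D_i$ as long as some such graph still absorbs $\mathcal A$. If one $D_i$ were added infinitely often, then the original graph would absorb $\mathcal A\cup\{D_i\}$, contrary to maximality. So the process stops at some graph $W_1$. For each $i$ there is then an $E_i\in\mathcal A$ with $W_1\oplus D_i\oplus E_i\notin\mathcal H$. Take $W'=W_1\oplus E_1\oplus\dots\oplus E_k$. ∎

*Proof of Lemma 7.* In type (B), each vertex of an absorbed graph has fewer than $t$ labels, since otherwise $t$ copies create a $K_{t,t}$. This proves (1). In a fan, every $x_i$ occurs as a label of $D$, and $D\setminus x_1$ is absorbed. Hence a fan of depth $c$ has length at most $ct$.

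In type (F), a minimal forbidden graph in $W\oplus D$ must contain every $x_i$ of a fan, which bounds the length. Now let $D$ be bad. By maximality, attaching good graphs and copies of $D$ to $W$ creates a minimal forbidden graph. Let $Z$ be its set of vertices in $W$. Replacing $D$ by $D'$ preserves this forbidden graph, so $D'$ is bad.

In type (M), choose a minimal set $Z$ such that $D|Z$ is bad. By Lemma 6, $D|Z$ gives a fan of depth $\beta$ and length $|Z|$, so $|Z|$ is bounded by tameness. Erasing labels turns $D'$ into $D|Z$, so $D'$ is bad. ∎

## B Main lemma

We need a form of Ramsey's theorem in which the number of colors grows.

**Observation 12.** *For all positive integers $k_0,k_1,\dots$ and $m$, there is an $N$ with the following property. If each pair $l<l'$ in $\{0,\dots,N\}$ has a color in $[k_l]$, then there are $m$ elements among which the color of a pair depends only on its smaller element.*

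*Proof.* Otherwise, König's lemma gives such a coloring of all pairs of nonnegative integers with no set of this kind. But one can be found greedily. Take the least available element, keep infinitely many later elements that form pairs of one color with it, and repeat. ∎

Let $W$, $\mathcal A$ and $C$ be as in Lemma 4. Fix an elimination tree of $C$ of height at most $\eta$. Write $T_v$ for the set consisting of $v$ and its descendants, and $P_v$ for the set of proper ancestors of $v$. A vertex set is *good* if it induces a member of $\mathcal A$. Subsets of good sets are good.

For a vertex set $O$ and a family $\mathcal U$ of vertex sets, define
$$\mathrm{rk}(O,\mathcal U)=\min\{|R|:O\cup(U\cap R)\text{ is bad for all }U\in\mathcal U\},$$
with $\min\emptyset=\infty$. The empty family has rank $0$. By taking unions of the sets $R$, we see that
$$\mathrm{rk}(O,\mathcal U\cup\mathcal U')\le\mathrm{rk}(O,\mathcal U)+\mathrm{rk}(O,\mathcal U').\tag{1}$$

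Write $\mathcal U\times\mathcal V=\{U\cup V:U\in\mathcal U,\ V\in\mathcal V\}$. The *excess* of $U\subseteq T_v$ is $|T_v\setminus U|-\mathrm{opt}(C[T_v])$. It is nonnegative when $C[U]\in\mathcal H$. Let $\mathcal U(v,\sigma)$ be the family of sets $U\subseteq T_v$ with $C[U]\in\mathcal H$ and excess at most $\sigma$.

**Lemma 13 (Main lemma, inductive form).** *There is a function $f$, depending only on $\mathcal H$ and $\eta$, with the following property for all nonnegative integers $h,\sigma,\rho$. Let $T_v$ have height at most $h$, let $O$ be disjoint from $T_v$, and let $\mathcal V$ be a family of sets disjoint from $T_v\cup P_v$. If*
$$\mathrm{rk}(O,\mathcal U(v,\sigma)\times\mathcal V)>f(h,\sigma,\rho),$$
*then some $U\subseteq T_v$ of excess at most $\sigma$ satisfies $\mathrm{rk}(O\cup U,\mathcal V)>\rho$.*

*Proof.* We use induction on $h$, keeping $f$ nondecreasing in $\sigma$. The case $h=0$ is vacuous. Let $m$ exceed the length of every ladder of depth $2\eta$. Put
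$$g(y)=(\sigma+2)f(h-1,\sigma+1,y),\qquad z_0=\rho,\qquad z_{l+1}=z_l+g(z_l).$$
Take $N$ from Observation 12, for $k_l=2^{g(z_l)}$ and $(\sigma+2)(m+1)$ elements. Choose $f(h,\sigma,\rho)\ge2z_N+1$.

**Deciding $v$.** Let $v_1,\dots,v_n$ be the children of $v$, and write $T_l=T_{v_l}$. Let $\mathcal W(i,j)$ consist of all sets $U_{i+1}\cup\dots\cup U_n\cup V$ such that

- $V\in\mathcal V$,
- $U_l\subseteq T_l$ and $C[U_l]\in\mathcal H$ for all $l>i$, and
- the excesses of the $U_l$ sum to at most $j$.

Put $j^*=\sigma+\mathrm{opt}(C[T_v])-\sum_l\mathrm{opt}(C[T_l])$. Then $j^*\le\sigma+1$.

A member of $\mathcal U(v,\sigma)\times\mathcal V$ either lies in $\mathcal W(0,j^*-1)$, or consists of $v$ and a member of $\mathcal W(0,j^*)$. Therefore
$$2z_N+1<\mathrm{rk}(O,\mathcal W(0,j^*-1))+\mathrm{rk}(O\cup\{v\},\mathcal W(0,j^*))+1.$$
So for $(O_0,j_0)=(O,j^*-1)$ or $(O_0,j_0)=(O\cup\{v\},j^*)$, we have $\mathrm{rk}(O_0,\mathcal W(0,j_0))>z_N$. In particular, $j_0\ge0$.

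**Deciding the children.** Given $(O_i,j_i)$, put $r_i=\mathrm{rk}(O_i,\mathcal W(i,j_i))$. For $i<n$, choose an integer $0\le e\le j_i$ and a set $U\subseteq T_{i+1}$ of excess at most $e$. Set
$$(O_{i+1},j_{i+1})=(O_i\cup U,\ j_i-e),$$
making the choice that maximizes $r_{i+1}$.

The family $\mathcal W(i,j_i)$ is the union of the at most $\sigma+2$ families $\mathcal U(v_{i+1},e)\times\mathcal W(i+1,j_i-e)$. Hence (1) and the induction hypothesis give, for every $y$,
$$r_i>g(y)\implies r_{i+1}>y.\tag{2}$$

The set $O_n\cap T_v$ has excess at most $\sigma$, and $r_n=\mathrm{rk}(O_n,\mathcal V)$. If $r_n>\rho$, we are done. We assume that $r_n\le\rho$ and construct a ladder of length $m$.

**Certificates at many scales.** For $0\le l\le N$, let $t_l+1$ be the first index $i$ with $r_i\le z_l$. By (2),
$$z_l<r_{t_l}\le g(z_l)\le z_{l+1},$$
and consequently $t_0>t_1>\dots>t_N\ge0$.

Let $R_l$ attain the minimum in the definition of $r_{t_l}$. By minimality, it avoids $P_v\cup\{v\}\cup T_1\cup\dots\cup T_{t_l}$. We have $|R_0\cup\dots\cup R_{l-1}|\le z_l<r_{t_l}$. Hence there is a set $U^l\in\mathcal W(t_l,j_{t_l})$ such that
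$$O_{t_l}\cup\bigl(U^l\cap(R_0\cup\dots\cup R_{l-1})\bigr)\quad\text{is good.}\tag{3}$$

Color each pair $l<l'$ by $U^{l'}\cap R_l$. Apply Observation 12, and then the pigeonhole principle to the values $j_{t_l}$. We obtain $l_0<\dots<l_m$ with a common value $j$, such that $b_s:=U^{l_{s'}}\cap R_{l_s}$ does not depend on $s'>s$.

Write $\tau_s=t_{l_s}$. By (3),
$$O_{\tau_s}\cup b_0\cup\dots\cup b_{s-1}\quad\text{is good for }0\le s\le m.\tag{4}$$
For $s<m$, remove from $U^{l_{s+1}}$ its vertices in $T_1\cup\dots\cup T_{\tau_s}$. Excesses are nonnegative, so the result lies in $\mathcal W(\tau_s,j)$. Its intersection with $R_{l_s}$ is still $b_s$. By the choice of $R_{l_s}$,
$$O_{\tau_s}\cup b_s\quad\text{is bad for }0\le s<m.\tag{5}$$

**The ladder.** Put $S=O_0\cap(P_v\cup\{v\})$. For $0\le i\le m$, put
$$A_i=O_{\tau_{m-i}}\cap(T_v\setminus\{v\}),\qquad B_i=(O\setminus P_v)\cup b_0\cup\dots\cup b_{m-i-1}.$$
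The sets $A_i$ increase and the sets $B_i$ decrease. By (4), $S\cup A_i\cup B_i$ is good. By (5), $S\cup A_i\cup B_{i-1}$ is bad for $i\ge1$.

The set $A_i$ lies in the first $\tau_{m-i}$ subtrees. The sets $B_i$ and $B_{i-1}$ avoid these subtrees and also $P_v\cup\{v\}$. So they are disjoint from $A_i$ and have no edges to it.

Let $D$ be obtained from disjoint copies of $C[S\cup A_m]$ and $C[S\cup B_0]$ by identifying the two copies of $S$. Each good or bad set just listed induces the same labeled graph in $D$ as in $C$. Moreover, $\mathrm{td}(D)\le|S|+\eta\le2\eta$. Applying Lemma 6 to the $m$ bad graphs gives a ladder of depth $2\eta$ and length $m$, a contradiction. ∎

*Proof of Lemma 4.* Let $v$ be the root and put $\beta=f(\eta,0,0)$. The family $\mathcal U(v,0)$ consists of the complements of the optimal solutions.

Suppose that $\mathrm{rk}(\emptyset,\mathcal U(v,0))>\beta$. Lemma 13, with $O=\emptyset$ and $\mathcal V=\{\emptyset\}$, gives a set $U$ of excess at most zero with $\mathrm{rk}(U,\{\emptyset\})>0$. Then $U$ is good, so $C[U]\in\mathcal H$. Its complement is thus an optimal solution that leaves a good graph, contrary to the hypothesis.

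Hence the rank is at most $\beta$, and a set $R$ attaining it is as required. ∎

## C Kernelization lower bound

In this section, $\mathcal H$ is any additive hereditary class other than the class of all graphs. We do not use definability.

### C.1 A choice gadget

**Lemma 14.** *Let $Q\in\mathcal H$ be nonempty and let $p\in\{2,3\}$. There is a graph $\Gamma$ with pairwise disjoint and nonadjacent vertex sets $U_1,\dots,U_p$, each inducing $Q$, such that:*

- *(a) every optimal solution of $\Gamma$ is disjoint from some $U_i$;*
- *(b) for each $i$, some optimal solution is disjoint from $U_i$ and contains $N(U_i)$ and every $U_j$ with $j\ne i$.*

*Proof.* We first build a random graph in which the desired choice is approximately optimal. We then delete a few vertices to make it exact.

Let $r\ge1$ be the largest integer such that all $r$-colorable graphs are in $\mathcal H$. Take an $(r+1)$-colorable graph $F\notin\mathcal H$, and put $t=|V(F)|$. Define
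$$\nu=pt(r+|V(Q)|),\qquad\varepsilon=\frac1{4\nu|V(Q)|},\qquad\gamma=\frac{\varepsilon^t}2,\qquad\delta=\frac\gamma{4pr}.$$
Let $N$ be sufficiently large, and put $n=\lceil\sqrt N\rceil$.

**The random graph.** The graph $\Gamma_0$ consists of the following vertex classes.

- There are *core classes* $T_i^a$ for $i\in[p]$ and $a\in[r]$, each an independent set of size $N$. Any two of them are *linked*. Put $T_i=\bigcup_aT_i^a$.
- For each pair $T_i^a,T_j^b$ with $i\ne j$, there are $\lfloor pr/\delta\rfloor+1$ *helper groups*. A group consists of $r-1$ independent sets of size $N$, linked to each other and to $T_i^a$ and $T_j^b$.
- For each $i$, there is a class $Q_i$ consisting of $n$ disjoint copies of $Q$. It is linked to every $T_j^a$ with $j\ne i$.

Join each pair of vertices in linked classes independently with probability $\varepsilon$. Call the core and helper classes *large*. With probability tending to one, the following properties hold.

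- **(R1)** Let $P$ be a large class, and let $I$ be a set of at most $t$ vertices in classes linked to $P$. Every subset of $I$ is the exact neighborhood in $I$ of at least $\gamma N$ vertices of $P$.
- **(R2)** Each vertex outside $Q_i$ has neighbors in at most $n/(2\nu)$ of the copies in $Q_i$.
- **(R3)** Given $r+1$ pairwise linked large classes, any choice of at least $\delta N$ vertices from each of them contains an induced $F$.

Properties (R1) and (R2) follow from Chernoff's bound and a union bound over polynomially many events.

For (R3), fix the chosen subsets and consider placements of the color classes of $F$ into them. There are $\Theta(N^t)$ placements, and each shares a pair of vertices with $O(N^{t-2})$ others. So there are $\Omega(N^2)$ placements of which no two share a pair. Each of these induces $F$ independently with probability at least $\varepsilon^{t^2}$. The failure probability is therefore $e^{-\Omega(N^2)}$, while there are only $2^{O(N)}$ choices of subsets.

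Fix an outcome with all three properties. Put
$$I_i=\bigcup_{j\ne i}(T_j\cup Q_j).$$
These sets have the same size $\kappa$. Each is a solution, because $\Gamma_0-I_i$ is the disjoint union of $Q_i$ and an $r$-colorable graph. Indeed, give $T_i^a$ color $a$, and note that each helper group is linked to at most one surviving core class.

**Claim 15.** *For every constant $s$ and all large $N$, every solution $Y$ of $\Gamma_0$ with $|Y|\le\kappa+s$ satisfies $|I_i\setminus Y|\le\nu$ for some $i$.*

*Proof.* We have $|Y|\le prN$. So each pair $T_i^a,T_j^b$ with $i\ne j$ has a helper group that loses fewer than $\delta N$ vertices. By (R3), these two core classes cannot both keep $\delta N$ vertices.

Hence, for some $i$, every core class outside $T_i$ keeps fewer than $\delta N$ vertices. Outside these classes, $Y$ then has at most
$$(p-1)r\delta N+(p-1)n|V(Q)|+s\le\gamma N/2$$
vertices.

Suppose that some $T_j^a$ with $j\ne i$ keeps $t$ vertices. Place one color class of $F$ on them. By (R1), the other color classes can be embedded vertex by vertex into $T_i^1$ and a helper group of the pair $T_j^a,T_i^1$, avoiding $Y$. This gives an induced $F$, a contradiction.

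The same argument, using the $r$ classes of $T_i$, shows that fewer than $t$ copies in $Q_j$ contain a surviving vertex. Summing these bounds gives $|I_i\setminus Y|\le\nu$. ⌟

**Making the choice exact.** For $Z\subseteq V(\Gamma_0)$, an *$i$-solution* of $\Gamma_0-Z$ is a solution that contains all but at most $\nu$ vertices of $I_i\setminus Z$. Let $o_i(Z)$ be the least size of an $i$-solution, and put
$$e_i(Z)=|I_i\setminus Z|-o_i(Z)\in\{0,\dots,\nu\}.$$

Start with $Z=\emptyset$. While $\sum_ie_i(Z)$ can be increased by adding at most $p(|Z|+\nu)+1$ vertices to $Z$, do so. This stops after at most $p\nu$ rounds. All deleted sets considered below therefore have size at most a constant $s$ that depends only on $p$ and $\nu$. By Claim 15, every optimal solution after such a deletion is an $i$-solution for some $i$.

Fix smallest $i$-solutions $Y_i$ of $\Gamma_0-Z$. Each differs from $I_i\setminus Z$ in at most $2\nu$ vertices. Call a vertex *quiet* if it lies outside $Z$ and outside all these differences.

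Adding quiet vertices to $Z$ decreases no $e_i$, as the restrictions of the $Y_i$ show. By the stopping rule, adding at most $p(|Z|+\nu)+1$ quiet vertices changes no $e_i$.

Put $d_i=\max_jo_j(Z)-o_i(Z)$, so that $d_i\le|Z|+\nu$. Obtain $Z'$ from $Z$ by adding $d_i$ quiet vertices of $T_i$ for each $i$. Then
$$o_i(Z')=o_i(Z)-\sum_{j\ne i}d_j,$$
which does not depend on $i$. Hence every $Y_i\setminus Z'$ is an optimal solution of $\Gamma:=\Gamma_0-Z'$.

By (R2), the vertices of $I_i\setminus(Y_i\cup Z)$ have neighbors in at most half of the copies in $Q_i$. Let $U_i$ be one of the other copies that consists of quiet vertices. Then $Y_i\setminus Z'$ satisfies (b).

For (a), let $Y$ be an optimal solution of $\Gamma$, and choose $i$ such that it is an $i$-solution. Suppose that some $u\in U_i$ lies in $Y$. Then $Y\setminus\{u\}$ shows that $e_i(Z'\cup\{u\})>e_i(Z)$. This is impossible, because we have added at most $p(|Z|+\nu)+1$ vertices to $Z$, all of them quiet. ∎

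### C.2 Selection systems

A *selection system* consists of the following.

- There are *variables*, each with two or three *values*.
- There are *conflicts*, each a pair of values of different variables.
- There is a *payload graph*. Each of its vertices is either *fixed* or belongs to exactly one value.

We require that the vertices of each value induce a graph in $\mathcal H$, and that no payload edge join different values of one variable.

The system is *feasible* if one can select a value for every variable so that no two selected values conflict, and the fixed and selected vertices induce a graph in $\mathcal H$.

**Lemma 16.** *Suppose that each value has at most $\ell$ vertices, for a constant $\ell$. In polynomial time, one can construct an instance $(G,k)$ of $\mathcal H$-Deletion that is positive exactly when the system is feasible. The graph $G$ consists of the fixed vertices and one gadget of size $O_{\mathcal H,\ell}(1)$ per variable, which contains the vertices of that variable. Every edge outside the gadgets is a payload edge or joins the gadgets of a conflict.*

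*Proof.* Fix a minimal forbidden induced subgraph $F$ and a vertex $w$ of $F$. For a variable with $p$ values, let $Q$ be the disjoint union of a single vertex (the *probe*), a copy of $F-w$ (the *guard*), and the payload graphs of its values. Take the gadget of Lemma 14. Inside $U_i$, identify the copy of the payload of value $i$ with the actual payload vertices.

For each conflict, join the probe of one value to the guard of the other so that they form $F$. Let $k$ be the sum of the optima of the gadgets. Only finitely many different gadgets occur, so they and their optima can be built into the reduction.

The gadgets are disjoint induced subgraphs of $G$. A solution of size at most $k$ is therefore optimal on each gadget and contains no fixed vertex. By (a), each variable has a value whose set $U_i$ survives entirely. These values have no conflict, and their payload together with the fixed vertices induces a graph in $\mathcal H$.

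Conversely, given a feasible selection, use the solutions from (b). No conflict edge survives. What remains is the disjoint union of the selected payload, including the fixed vertices, and other graphs in $\mathcal H$. ∎

### C.3 The reduction

We first bring long ladders into a normal form.

**Lemma 17.** *Suppose that the ladders of depth $c$ have unbounded length. There is a constant $\ell$ such that, for every $d$, some graph $W$ and some $W$-labeled graph $D$ with $\mathrm{td}(D)\le c$ satisfy one of the following.*

1. *We have $W\oplus D\notin\mathcal H$, and there are distinct vertices $u_1,\dots,u_d$ of $D$ such that $W$ absorbs $\{D-u_i:i\in[d]\}$.*
2. *The vertices of $D$ are partitioned into sets $K,a_0,\dots,a_d,b_0,\dots,b_d$ of size at most $\ell$. The parts other than $K$ are pairwise nonadjacent and induce graphs in $\mathcal H$. For $0\le i\le d$, we have $W\oplus D[K\cup a_i\cup b_i]\notin\mathcal H$. Finally, $W$ absorbs the set of graphs*
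$$D[K\cup a_0\cup\dots\cup a_{i-1}\cup b_i\cup\dots\cup b_d],\qquad i\in[d].$$

*Proof.* For each ladder of depth $c$, extend the graphs in (L1) to a maximal absorbed set. For each $i$, choose a minimal bad set $N_i\subseteq S\cup A_i\cup B_{i-1}$. If the sizes of these sets are unbounded over all ladders, then a large one gives (1) by Lemma 6.

Otherwise, all sets $N_i\cup S$ have size at most some constant $\ell$. Within one ladder they are distinct, since a set that occurs for indices $i<j$ would lie in $S\cup A_i\cup B_i$. In a long ladder, the sunflower lemma gives many of them whose pairwise intersections all equal one set $K\supseteq S$.

Any $n$ petals span at most $c\ell n$ edges. So we can retain $d+1$ pairwise nonadjacent petals, with indices $j_0<\dots<j_d$. Let $a_i$ and $b_i$ be the intersections of the $i$-th petal with $A$ and $B$.

Each $K\cup a_i\cup b_i$ is bad. Each $a_i$ and each $b_i$ is contained in a good set. The set displayed in (2) is contained in $S\cup A_{j_{i-1}}\cup B_{j_{i-1}}$, so it is good. Lemma 6 completes the proof. ∎

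We use the following consequence of the composition framework.

**Proposition 18** ([2, 8]). *Let $d\ge1$ be fixed. Suppose that a polynomial-time algorithm maps any $t$ instances of length $s$ of an NP-hard language to one instance of a parameterized problem. Suppose that the output is positive exactly when some input is, and that its parameter is $O(t^{1/d}s^{O(1)})$. Then the problem has no compression of size $O(k^{d-\varepsilon})$ in its parameter $k$, for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof of Theorem 1(2).* For some $c$, either the ladders or the fans of depth $c$ have unbounded length. If the fans do, then $\mathcal H$ has type (M) by Lemma 7.

Fix $d\ge2$ and an NP-complete language $\mathcal L\subseteq\{0,1\}^*$. We compose strings $y_b$ of length $s$, indexed by $b\in[n]^{d-1}$. By repeating strings, we may assume that their number has this form.

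**The base system.** For every position $p\in[s]$, create a *table* with $d$ columns. Each of the first $d-1$ columns has entries $1,\dots,n$, and the last has entries $0,1$. Every entry is a variable with the values *on* and *off*.

Using auxiliary variables, write a 3-CNF formula of size $O(ns^{O(1)})$ that expresses three conditions:

- exactly one entry of each column is on;
- all tables agree on their first $d-1$ columns;
- the string spelled by the last columns belongs to $\mathcal L$.

Represent each clause by a variable with three values, one per literal. Each value conflicts with the value that falsifies its literal.

A *row* of a table picks one entry from each column. It is *active* if all of these entries are on. The row $(b,\xi)$ of table $p$ is *forbidden* if $\xi$ differs from the $p$-th bit of $y_b$. The base system has a conflict-free selection without an active forbidden row if and only if some $y_b$ is in $\mathcal L$.

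It remains to add, for each forbidden row $(e_1,\dots,e_d)$, a *checker* that prevents it from being active.

**Checkers from ladders.** Take $W$ and $D$ from Lemma 17. Add one fixed copy of $W$ to the payload. Each checker attaches its own copy of $D$ to it and has $d$ variables. Variable $i$ has a value *escape*, which has no vertices and conflicts with $e_i$ being on.

- In case (1), the other value of variable $i$ consists of $u_i$. All remaining vertices of $D$ are fixed.
- In case (2), the other values of variable $i$ are $b_{i-1}$ and $a_i$. The vertices in $K\cup a_0\cup b_d$ are fixed.

If the row is active, then no variable can escape. In case (1), all of $D$ is present. In case (2), some $a_i$ is present together with $b_i$. Indeed, $a_0$ is present, avoiding $b_0$ forces $a_1$, and so on until $a_d$ meets the fixed set $b_d$. In both cases the payload is not in $\mathcal H$.

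If some $e_i$ is off, let variable $i$ escape. In case (1), select all other vertices $u_j$. In case (2), select $a_j$ for variables $j<i$ and $b_{j-1}$ for variables $j>i$. The checker then leaves one of the absorbed graphs of Lemma 17. So if no forbidden row is active, the entire payload is in $\mathcal H$.

**Checkers from fans.** Take a fan $(W,D,x_1,\dots,x_d)$. Give each table its own copy of $W$. In this copy, replace $x_j$ by one vertex for each entry of column $j$, belonging to the value *on* of that entry. Two vertices are adjacent when their originals in $W$ are adjacent. All other vertices are fixed. Thus every conflict-free selection leaves exactly one copy of $W$ per table.

The checker is a fixed copy of $D$ in which the label $x_j$ is replaced by the vertex of $e_j$. An active row creates $W\oplus D$. For an inactive row, the checker leaves a subgraph of some $D\setminus x_j$. Since $\mathcal H$ has type (M), the payload is in $\mathcal H$ exactly when no forbidden row is active.

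**The parameter.** Apply Lemma 16. Let $X$ consist of the copies of $W$ and the gadgets of the base system. For fixed $d$, we have $|X|=O(ns^{O(1)})$. The graph $G-X$ is the disjoint union of the checkers, and their treedepth is bounded as follows.

- In case (1), a checker is $D$ with gadgets of constant size attached at single vertices.
- In case (2), deleting $K$ from a checker leaves components of constant size.
- For fans, a checker has at most $c$ vertices.

Thus $\mathrm{td}(G-X)\le\eta$ for a constant $\eta$ that does not depend on $d$. By Proposition 18, there is no compression of size $O(|X|^{d-1-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Since $d$ is arbitrary, the theorem follows. ∎

The same construction shows why the theorem is about treedepth.

**Proposition 19.** *For every additive hereditary class $\mathcal H$ other than the class of all graphs, there is a $w$ such that $\mathcal H$-Deletion parameterized by a modulator to pathwidth $w$ has no polynomial compression, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

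*Proof.* Use checkers without payload. Variable $i$ has the values *left*, *right* and *escape*, except that variable $1$ has no *left* and variable $d$ has no *right*. The escape conflicts are as before. In addition, *right* at $i$ conflicts with *left* at $i+1$.

A conflict-free selection exists exactly when some variable can escape. Each checker is a chain of gadgets of constant size, so its pathwidth is bounded independently of $d$. ∎

## D Tame classes

**Lemma 20.** *Let $\mathcal H$ be additive hereditary and CMSO-definable. Suppose that for every $c$ there is an $h$ such that every connected absorbed graph of treedepth at most $c$ carries fewer than $h$ distinct labels. Then $\mathcal H$ is tame.*

*Proof.* In a fan of depth $c$, the graph $D\setminus x_1$ carries fewer than $ch$ labels. So the length of the fan is at most $ch$.

Consider a ladder of depth $c$. Let $A_i^*$ consist of the vertices of $A_i$ that lie in components of $D[S\cup A_i]$ meeting $S$. The sets of labels on $A_0^*,A_1^*,\dots$ form an increasing chain, and by (L1) each has size at most $ch$.

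If the ladder is long enough, Proposition 5 gives indices $i<j$ with the same label set $Z$ such that $D[A_i^*]$ and $D[A_j^*]$ are equivalent over $S\cup Z$. Here we treat neighbors in $S$ as labels.

The set $A_j\setminus A_j^*$ has no edges to $S\cup A_j^*\cup B$. Hence (L1) gives
$$W\oplus D[S\cup A_i^*\cup B_i]\oplus D[A_j\setminus A_j^*]\in\mathcal H.$$
Replacing $A_i^*$ by $A_j^*$ yields $W\oplus D[S\cup A_j\cup B_i]\in\mathcal H$. This contradicts (L2) for the index $i+1$. ∎

*Proof of Theorem 2.* (1) A class is nowhere dense if, for every $\rho$, there is an $h$ such that no member has a $K_h$-minor whose branch sets have radius at most $\rho$. Taking $\rho=1$ shows that $\mathcal H$ has type (B).

Suppose that a connected absorbed graph of treedepth at most $c$ carries labels $x_1,\dots,x_h$. Attach $h$ copies of it, and form the $i$-th branch set from the $i$-th copy and $x_i$. This is a $K_h$-minor with branch sets of radius at most $2^c$. So $h$ is bounded, and Lemma 20 and Theorem 1 apply.

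(2) A subgraph-closed class that is not nowhere dense contains, for some $r$, the $r$-subdivision of every graph, in which each edge receives exactly $r$ inner vertices [16]. If $r=0$, it contains all graphs, so we may assume $r\ge1$. Let $\mathcal H$ consist of the subgraphs of $r$-subdivisions of triangle-free graphs. This subclass is additive and closed under subgraphs.

It is also definable. A graph $G$ belongs to it exactly when it has no cycle of length at most $3(r+1)$ and has a vertex set $P$ with the following properties:

- every vertex outside $P$ has degree at most two;
- every component of $G-P$ is a path on at most $r$ vertices;
- every path between two vertices of $P$ that is internally disjoint from $P$ has exactly $r$ inner vertices.

Let $W$ be the $r$-subdivision of a matching $x_1y_1,\dots,x_my_m$. Let $D$ consist of a vertex $s$ with pendant paths $a_1,b_1,\dots,a_m,b_m$ on $r$ vertices each. Label the far end of $a_i$ by $x_i$ and the far end of $b_i$ by $y_i$. Put
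$$S=\{s\},\qquad A_i=a_1\cup\dots\cup a_i,\qquad B_i=b_{i+1}\cup\dots\cup b_m.$$
In (L1), no copy of $s$ is joined to both $x_l$ and $y_l$, so we obtain subdivisions of triangle-free graphs. In (L2), the paths $a_i$ and $b_i$ close a cycle of length $3(r+1)$. These are ladders of depth $r+1$ and arbitrary length, so Theorem 1(2) applies. ∎

*Proof of Corollary 3.* **Colorings.** The $H$-colorable graphs form a standard class of type (M). Given a ladder of depth $c$, color $W$ together with one copy of each graph in (L1). If $m>|V(H)|^c$, then two copies $i<j$ agree on $S$. Combining their colorings gives a coloring of $W\oplus D[S\cup A_j\cup B_i]$, contradicting (L2).

Similarly, in a fan of length greater than $|V(H)|^c$, two graphs $D\setminus x_i$ and $D\setminus x_j$ receive the same coloring. This coloring is then valid for $W\oplus D$, a contradiction.

**Stars.** If a star is forbidden as an induced subgraph, then absorbed graphs carry no labels, since many copies of a labeled vertex would create that star. Lemma 20 applies.

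**Decidability.** Forbidding subgraphs reduces to forbidding induced subgraphs, by adding edges in all possible ways. Let $f$ be the largest order in the list. Fans have bounded length by Lemma 7, so it suffices to detect long ladders.

Suppose that the ladders of some depth have unbounded length. In a long one, choose a forbidden graph for each instance of (L2), and pass to a sunflower of their vertex sets. Discard the petals that meet $S$. As in Lemma 17, we may assume that the parts of different petals in $A\cup B$ are nonadjacent. By Ramsey's theorem, we may also assume that the core together with any two petals, taken in order, always induces the same graph, respecting the roles $W,S,A,B$.

Call this graph on at most $2f$ vertices a *template*. For every $m$, a template determines a structure with $m$ petals. In it, let $A_i$ consist of the $A$-vertices of the core and the first $i$ petals. Let $B_i$ consist of the $B$-vertices of the core and the last $m-i$ petals. After we discard the first and last petal of the sunflower, the extracted structure inherits (L1) and (L2). There are finitely many templates, so one of them gives ladders of every length.

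Conversely, consider any template with no $A$–$B$ edges, no $S$-vertices in its petals, and the stated nonadjacency between petals, in which the core and one petal induce a forbidden graph. Its structures have depth at most $2f$ and satisfy (L2). A forbidden graph that violates (L1) meets at most $f$ petals and at most $f$ attached copies. So (L1) holds for every $m$ if and only if it holds for $m=f$ with at most $f$ attached copies. This is a finite test, and we apply it to each template. ∎
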